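# When is the central double of a braided Hopf algebra a Hopf algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruguières and Virelizier attached to a Hopf algebra $A$ in a braided rigid category $\mathcal B$ a quasitriangular Hopf monad $d_A$ on the center $\mathcal Z(\mathcal B)$. They gave one family of examples in which $d_A$ is not represented by a Hopf algebra. We decide representability for all connected graded $A$: it holds if and only if $A$ is transparent in $\mathcal Z(\mathcal B)$. No coend, semisimplicity or ground field is needed. For finite tensor categories in characteristic zero and connected graded $A\ne\mathbf 1$, we show that the center of the category of $A$-modules is not even abstractly equivalent to a category of modules over a Hopf algebra in $\mathcal Z(\mathcal B)$. We also find the exact hypothesis for the existence of $d_A$: over any monoidal category with split idempotents, it exists if and only if $A$ has a dual.

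## 1. Introduction

Let $\mathcal C$ be a monoidal category and $A$ a Hopf algebra in its center $\mathcal Z(\mathcal C)$. Antipodes are always invertible. The category ${}_A\mathcal C$ of left $A$-modules is monoidal. Restricting half-braidings to trivial modules gives a strict monoidal functor
$$U\colon \mathcal Z({}_A\mathcal C)\to\mathcal Z(\mathcal C).$$
If $\mathcal C$ has a braiding $\tau$, we regard its Hopf algebras as Hopf algebras in $\mathcal Z(\mathcal C)$ through $\iota X=(X,\tau_{X,-})$.

A Hopf monad on $\mathcal D$ is *representable* if it is isomorphic to $K\otimes-$ for a Hopf algebra $K$ in $\mathcal Z(\mathcal D)$. If $\mathcal D$ has a braiding $c$, this includes Hopf algebras in $\mathcal D$. Two objects $X,Y$ *centralize* each other if $c_{Y,X}c_{X,Y}=1$. An object is *transparent* if it centralizes all objects.

### Previous results

* Bruguières and Virelizier [BV2, Theorem 4.1] treat the case where $\mathcal C$ is braided and rigid and $A$ is a Hopf algebra in $\mathcal C$. Then $U$ is monadic, and its monad $d_A$, the *central double*, is a quasitriangular Hopf monad.
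* They show that $d_A$ is not representable for the quantum line $k[x]/(x^n)$ in $\mathbb Z/n$-graded vector spaces [BV2, Proposition 2.16, Corollary 2.17]. Their proof finds an invertible object outside the image of $U$. Their conclusion concerns equivalences that commute with $U$.
* Bruguières, Lack and Virelizier [BLV, Theorem 5.7] show that a Hopf monad is representable if and only if it has an augmentation.
* Femić [Fe] gives a sufficient condition: Yetter–Drinfeld modules over a *transparent* dualizable Hopf algebra are modules over a Drinfeld double in the same braided category.

We know of no earlier converse to the last statement. In arbitrary braided categories the converse is false, even for connected graded Hopf algebras (Example 6.3).

### New results

**Theorem A (existence).** *Let $\mathcal C$ be any monoidal category and $A$ a Hopf algebra in $\mathcal Z(\mathcal C)$.*

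1. *If $A$ has a dual $A^\vee$ in $\mathcal Z(\mathcal C)$, then $U$ is monadic. Its monad $d_A=A\otimes A^\vee\otimes-$ is a quasitriangular Hopf monad, and $\mathcal Z({}_A\mathcal C)\cong\mathcal Z(\mathcal C)^{d_A}$ as braided categories.*
2. *Suppose that idempotents split in $\mathcal C$. If $U$ is monadic and its monad is a Hopf monad, then $A$ has a dual.*

A monoidal category is *additive* if it is an additive category and $\otimes$ is biadditive. A Hopf algebra $A$ is *connected graded* if it is a finite direct sum $A=\bigoplus_{n=0}^NA_n$, its structure maps are homogeneous, and the unit identifies $\mathbf 1$ with $A_0$. Every finite-dimensional Nichols algebra is an example. Finite tensor categories are taken over an algebraically closed field $k$, as in [EGNO].

**Theorem B (representability).** *Let $\mathcal C$ be either a braided additive monoidal category, or a finite tensor category in any characteristic. Let $A$ be a connected graded Hopf algebra in $\mathcal Z(\mathcal C)$. The following are equivalent:*

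* *(a) $U$ has a strong monoidal section;*
* *(b) $A$ is transparent in $\mathcal Z(\mathcal C)$.*

*If $A$ has a dual, they are also equivalent to:*

* *(c) $d_A$ is representable;*
* *(d) $d_A$ is represented by a Hopf algebra in $\mathcal Z(\mathcal C)$ with underlying object $A\otimes A^\vee$.*

For $A$ in a braided category, (b) says that $\sigma_A=\tau_{X,A}$ for every $(X,\sigma)\in\mathcal Z(\mathcal C)$. For a finite tensor category, (b) says that $A$ is a direct sum of copies of $\mathbf 1$. So in the finite case, the only connected graded Hopf algebras with representable central double are the ordinary Hopf algebras over $k$.

Put $q=1_A-u\varepsilon$. Call $A$ *biconnected* if the maps $m^{(n)}q^{\otimes n}\colon A^{\otimes n}\to A$ and $q^{\otimes n}\Delta^{(n)}\colon A\to A^{\otimes n}$ vanish for large $n$. Here $m^{(n)}$ and $\Delta^{(n)}$ are the iterated product and coproduct. Connected graded Hopf algebras are biconnected.

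**Theorem C (absolute non-representability).** *Let $\mathcal C$ be a finite tensor category in characteristic zero, and let $A\not\cong\mathbf 1$ be a biconnected Hopf algebra in $\mathcal Z(\mathcal C)$.*

1. *Some simple object is not in the essential image of $U$. Hence $d_A$ is not isomorphic, even as a monad, to tensoring with an algebra.*
2. *No exact strong monoidal functor $\mathcal Z(\mathcal C)\to\mathcal Z({}_A\mathcal C)$ sends the simple objects to pairwise non-isomorphic simple objects. Hence there is no monoidal equivalence $\mathcal Z({}_A\mathcal C)\simeq{}_K\mathcal Z(\mathcal C)$, compatible with $U$ or not, for any bialgebra $K$ in $\mathcal Z(\mathcal C)$ or in its center.*

Theorem A(1) extends the main theorem of [BV2] by a familiar induction construction; compare [Be], [LW] and [SY, §5]. The main contributions are Theorem A(2), the implication (a)⇒(b) of Theorem B, and Theorem C. We do not classify the ungraded $A$ with representable double. Example 6.2 shows that transparency is not necessary for them.

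The paper [BV2] uses right modules. One passes between the two conventions by reversing the tensor product and inverting half-braidings, which does not affect our conditions.

## 2. Preliminaries

We suppress associativity constraints and write $1$ for identity morphisms.

### Yetter–Drinfeld modules

Let $(H,m,u,\Delta,\varepsilon,S)$ be a Hopf algebra in a braided category $(\mathcal D,c)$. A *Yetter–Drinfeld module* is an object $X$ with a left action $a$ and a left coaction $\delta$ such that
$$(m\otimes a)(1\otimes c_{H,H}\otimes1)(\Delta\otimes\delta)=(m\otimes1)(1\otimes c_{X,H})(\delta a\otimes1)(1\otimes c_{H,X})(\Delta\otimes1).\tag{2.1}$$
These objects form a braided category $\mathcal Y$, with diagonal action and coaction on tensor products [Be]. The braiding is
$$b_{M,N}=(a_N\otimes1)(1\otimes c_{M,N})(\delta_M\otimes1).$$
This formula makes sense for any comodule $M$ and any module $N$, and it always has the inverse
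$$c_{M,N}^{-1}\bigl(a_N(S^{-1}\otimes1)c_{H,N}^{-1}\otimes1\bigr)(1\otimes\delta_M).\tag{2.2}$$
The object $H$, with coaction $\Delta$ and the adjoint action, is a Yetter–Drinfeld module $H_{\rm ad}$. Substitution in (2.1) shows:

> **(Triv)** $X$ with trivial action and coaction lies in $\mathcal Y$ if and only if $X$ centralizes $H$.

For $\mathcal D=\mathcal Z(\mathcal C)$ and $H=A$, there is a braided isomorphism $\mathcal Y\cong\mathcal Z({}_A\mathcal C)$ that identifies $U$ with the forgetful functor $\mathcal Y\to\mathcal D$. This holds for every monoidal category $\mathcal C$ [BV2, Proposition 2.13]. We work with $U\colon\mathcal Y\to\mathcal D$ from now on.

### Hopf monads

Let $F$ be left adjoint to a strict monoidal functor $U$, with unit $\eta$. The *Hopf operators*
$$F(X\otimes UM)\to FX\otimes M,\qquad F(UM\otimes X)\to M\otimes FX$$
are the morphisms adjoint to $\eta_X\otimes1$ and $1\otimes\eta_X$. The adjunction is *Hopf* if they are invertible. We use the following facts, recalled in [BV2, §§3 and 5].

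* **(H1)** Composites of Hopf adjunctions are Hopf. The monad of a Hopf adjunction is a Hopf monad. The free-module adjunction of a Hopf monad, and in particular of a Hopf algebra in a braided category, is Hopf [BLV, §§2 and 5].
* **(H2)** A Hopf monad $T$ is representable if and only if it has an *augmentation*, that is, a bimonad morphism $e\colon T\to\mathrm{id}$ [BLV, Theorem 5.7]. An augmentation is a natural $T$-module structure on all objects, compatible with $\otimes$ and $\mathbf 1$. Thus it is the same as a strict monoidal section of the forgetful functor.
* **(H3)** If $\mathcal D$ is braided, $T$ is represented by a Hopf algebra in $\mathcal D$ if and only if it has an augmentation satisfying the following identity [BLV, Corollary 5.9]:
$$(e_X\otimes1)T_2(X,\mathbf 1)=c_{T\mathbf 1,X}(1\otimes e_X)T_2(\mathbf 1,X).\tag{2.3}$$

Finally, if $\mathcal C$ is a finite tensor category, then so is $\mathcal Z(\mathcal C)$. Its transparent objects are the direct sums of copies of $\mathbf 1$ ([ENO, Proposition 4.4] and [Sh, Theorem 1.1]).

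## 3. Proof of Theorem A

In this section $\mathcal D$ is any braided category.

### 3.1 Induction from comodules

Let $P$ be an $H$-bicomodule with left coaction $\ell$ and right coaction $r$. For $f\colon P\to H\otimes X$ and $g\colon H\to H$, put
$$f\triangleleft g=(m\otimes1)(1\otimes c_{X,H})(f\otimes g)r.$$
This is a right action of the convolution monoid $\operatorname{End}(H)$. Let $\operatorname{Ad}P$ be $P$ equipped with $\ell\triangleleft S$. We regard $H$ as the regular bicomodule, and left comodules as bicomodules with trivial right coaction.

**Lemma 3.1.**

1. *$\operatorname{Ad}$ is a functor from bicomodules to left comodules, and $\operatorname{Ad}(P\otimes\operatorname{Ad}P')=\operatorname{Ad}(P\otimes P')$.*
2. *An action $a$ on a comodule $X$ satisfies (2.1) if and only if $a\colon\operatorname{Ad}(H\otimes X)\to X$ is colinear.*
3. *The forgetful functor from $\mathcal Y$ to comodules has the left adjoint $F_1X=\operatorname{Ad}(H\otimes X)$, with action $m\otimes1$ and unit $u\otimes1$. This adjunction is Hopf.*

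*Proof.* (1) Counitality and functoriality are clear. Since $\Delta S=(S\otimes S)c\Delta$, both sides of the coassociativity axiom are, in Sweedler notation,
$$p\mapsto p_{-2}S(p_2)\otimes p_{-1}S(p_1)\otimes p_0.$$
On both sides the permutation is performed by a positive braid in which no two strands cross twice. Such a braid is unique.

Since $Sm=m(S\otimes S)c$, both coactions in the last assertion are
$$p\otimes p'\mapsto p_{-1}p'_{-1}S(p'_1)S(p_1)\otimes p_0\otimes p'_0.$$
On both sides the strand $p_1$ is first moved to the far right by $c$. The remaining permutation is again performed by a positive braid in which no two strands cross twice.

(2) For $P=H\otimes X$, equation (2.1) reads $(1\otimes a)\ell=(\delta a)\triangleleft1_H$. Acting by $S$ gives the equivalent equation $(1\otimes a)(\ell\triangleleft S)=\delta a$.

(3) The map $m\otimes1\colon H\otimes H\otimes X\to H\otimes X$ is a bicomodule map. By (1) it is colinear as a map $\operatorname{Ad}(H\otimes F_1X)\to F_1X$. So $F_1X\in\mathcal Y$ by (2).

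The map $u\otimes1\colon X\to F_1X$ is colinear. Let $M\in\mathcal Y$ and let $f\colon X\to M$ be colinear. Its unique $H$-linear extension $a_M(1\otimes f)$ is colinear by (2). This proves the adjunction.

The Hopf operators are the $H$-linear extensions of $\eta_X\otimes1$ and $1\otimes\eta_X$. They therefore coincide with the Hopf operators of the free $H$-module adjunction, which are invertible by (H1). ∎

### 3.2 Existence

Suppose that $H$ has a dual, with evaluation $\mathrm{ev}\colon H^\vee\otimes H\to\mathbf 1$. The standard correspondence $\delta\mapsto(\mathrm{ev}\otimes1)(1\otimes\delta)$ identifies left $H$-comodules with left modules over the dual Hopf algebra $H^\vee$. It is strict monoidal if we give $H^\vee$ the coproduct $c^{-1}\Delta_{H^\vee}$, which makes it a Hopf algebra for the mirror braiding. So the forgetful functor from comodules to $\mathcal D$ has the left adjoint $H^\vee\otimes-$, and this adjunction is Hopf.

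By Lemma 3.1 and (H1), $U$ has a left adjoint $F$ with $UF=H\otimes H^\vee\otimes-$, and $UF$ is a Hopf monad.

The functor $U$ creates coequalizers of $U$-split pairs. Indeed, a split coequalizer is preserved by $H\otimes-$, so the action and coaction descend uniquely to it. The axioms, and the linearity and colinearity of induced maps, can be checked after composing with split epimorphisms. By Beck's theorem, the comparison functor $\mathcal Y\to\mathcal D^{UF}$ is an isomorphism. It is monoidal, as for any comonoidal adjunction.

Braidings on the modules over a bimonad correspond to R-matrices [BV1, §8]. So $b$ makes $UF$ quasitriangular. This proves Theorem A(1).

### 3.3 Necessity of a dual

Suppose that $U$ is monadic and that its monad is Hopf. By (H1), the adjunction $F\dashv U$ is Hopf. Put $W=F\mathbf 1$, with unit $\eta\colon\mathbf 1\to W$.

The Hopf operator $F(H)\to W\otimes H_{\rm ad}$ is invertible. So for any $f\colon H\to H$ there is a morphism $g\colon W\otimes H_{\rm ad}\to H_{\rm ad}$ in $\mathcal Y$ with $g(\eta\otimes1)=f$. Choose $f=mc_{H,H}^{-1}\Delta$, and set
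$$e=\varepsilon g\colon W\otimes H\to\mathbf 1,\qquad \kappa=\delta_W\eta\colon\mathbf 1\to H\otimes W,\qquad\varphi=(1\otimes e)(\kappa\otimes1).$$
Colinearity of $g$ gives
$$g=(1\otimes\varepsilon)\Delta g=(m\otimes e)(1\otimes c_{W,H}\otimes1)(\delta_W\otimes\Delta).$$
Naturality of the braiding gives $(1\otimes e)(c_{W,H}\otimes1)=(e\otimes1)(1\otimes c_{H,H}^{-1})$. Therefore
$$mc_{H,H}^{-1}\Delta=g(\eta\otimes1)=m(\varphi\otimes1)c_{H,H}^{-1}\Delta.$$
In the convolution monoid defined by $c_{H,H}^{-1}\Delta$ and $m$, the element $1_H$ has inverse $S^{-1}$. Cancelling it gives $\varphi=1_H$, which is one of the two duality identities.

The rest is the usual splitting argument, due to Paré. Put $\psi=(e\otimes1)(1\otimes\kappa)\in\operatorname{End}_{\mathcal D}(W)$. Then $e(\psi\otimes1)=e(1\otimes\varphi)=e$, and hence $\psi^2=\psi$. Idempotents split in $\mathcal Z(\mathcal C)$ if they split in $\mathcal C$, so we may write $\psi=ij$ with $ji=1$. The two zigzag composites of $e(i\otimes1)$ and $(1\otimes j)\kappa$ are $\varphi=1$ and $j\psi i=1$. Thus $H$ has a dual. ∎

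## 4. Proof of Theorem B

### 4.1 The easy implications

Assume (b). By (Triv), the trivial action and coaction define a strict monoidal section $s$ of $U$. This gives (a).

Suppose also that $H$ has a dual. Let $e$ be the augmentation of $T=UF$ corresponding to $s$. The action on $sX$ is trivial, so $c_{T\mathbf 1,X}=b_{F\mathbf 1,sX}$. Hence both sides of (2.3) are morphisms $FX\to sX\otimes F\mathbf 1$ in $\mathcal Y$. Both restrict along $\eta_X$ to $1\otimes\eta_{\mathbf 1}$, so they are equal. Now (H3) gives (d), in agreement with [Fe].

The implication (d)⇒(c) is clear, and (c)⇒(a) follows from (H2).

### 4.2 A section forces transparency

Assume (a). By transport of structure we may suppose that the section is strict. Thus every $X\in\mathcal D$ has a Yetter–Drinfeld structure $(a_X,\delta_X)$ such that:

* **(N)** every morphism of $\mathcal D$ is linear and colinear;
* **(M)** the structure on $X\otimes Y$ is the tensor product structure, and the structure on $\mathbf 1$ is trivial.

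The first step compares the section with its twist by the grading. It holds for any additive braided $\mathcal D$.

**Lemma 4.1.** *For all $X,Y\in\mathcal D$,*
$$(c_{Y,H}\otimes1_X)(1_Y\otimes\delta_X)=(c_{H,Y}^{-1}\otimes1_X)(1_Y\otimes\delta_X).\tag{4.1}$$

*Proof.* Let $\mathcal D[t^{\pm1}]$ be the braided category with the same objects as $\mathcal D$ and with morphism groups $\operatorname{Hom}_{\mathcal D}(X,Y)[t,t^{-1}]$. Let $p_n\colon H\to H$ be the projection onto $H_n$, so that $p_0=u\varepsilon$. Then $\theta_t=\sum_nt^np_n$ is a Hopf automorphism of $H$ in $\mathcal D[t^{\pm1}]$. Hence
$$Y^t=\bigl(Y,\ a_Y(\theta_{t^{-1}}\otimes1),\ (\theta_t\otimes1)\delta_Y\bigr)$$
is a Yetter–Drinfeld module in that category.

Define
$$P_{X,Y}(t)=(a_Y\otimes1)(\theta_t\otimes c_{X,Y})(\delta_X\otimes1).$$
This is a polynomial in $t$ with constant term $c_{X,Y}$. Applying (2.2) to the coaction $(\theta_t\otimes1)\delta_X$ shows that its inverse is also a polynomial in $t$. The double braiding of $X$ and $Y^t$ is
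$$Q=b_{Y^t,X}\,b_{X,Y^t}=P_{Y,X}(t)\,P_{X,Y}(t^{-1}).$$

The morphism $Q$ is colinear for two coactions on $Z=X\otimes Y$. It is colinear for the coaction of $X\otimes Y^t$, because it is a double braiding of Yetter–Drinfeld modules. It is also colinear for the untwisted tensor product coaction, by (N) and (M), because its coefficients are morphisms of $\mathcal D$.

Give $\operatorname{Hom}(Z,H\otimes Z)[t^{\pm1}]$ the product $f*g=(m\otimes1)(1\otimes g)f$, with unit $u\otimes1$. Let
$$\Sigma=\{f: fQ=(1_H\otimes Q)f\}.$$
This is a $\mathbb Z[t^{\pm1}]$-subalgebra, stable under $f\mapsto(p_n\otimes1)f$. Moreover, if $n\ge1$ and $(t^n-1)f\in\Sigma$, then $f\in\Sigma$. This is because multiplication by $t^n-1$ is injective on Laurent polynomials with coefficients in any abelian group.

Put
$$\lambda=\delta_X\otimes1_Y,\qquad \mu=(c_{X,H}\otimes1)(1_X\otimes\delta_Y),$$
and let $\lambda_n=(p_n\otimes1)\lambda$ and $\mu_n=(p_n\otimes1)\mu$. The two coactions on $Z$ are $\sum t^j\lambda_i*\mu_j$ and $\sum\lambda_i*\mu_j$. Taking components of degree $n$ in $H$ gives
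$$\sum_{i+j=n}t^j\lambda_i*\mu_j\in\Sigma,\qquad\sum_{i+j=n}\lambda_i*\mu_j\in\Sigma.$$

We show by induction that $\lambda_n,\mu_n\in\Sigma$. For $n=0$ both equal the unit. For $n\geq1$, the terms with $i,j>0$ lie in $\Sigma$ by induction. So $\lambda_n+t^n\mu_n$ and $\lambda_n+\mu_n$ lie in $\Sigma$. Their difference is $(t^n-1)\mu_n$. Hence $\mu_n\in\Sigma$, and then $\lambda_n\in\Sigma$.

Thus $\lambda Q=(1\otimes Q)\lambda$. By the factorization of $Q$, this says
$$\bigl(1\otimes P_{Y,X}(t)^{-1}\bigr)\,\lambda\,P_{Y,X}(t)=\bigl(1\otimes P_{X,Y}(t^{-1})\bigr)\,\lambda\,P_{X,Y}(t^{-1})^{-1}.$$
Every factor on the left is a polynomial in $t$, and every factor on the right is a polynomial in $t^{-1}$. Comparing constant terms gives
$$(1\otimes c_{Y,X}^{-1})(\delta_X\otimes1)c_{Y,X}=(1\otimes c_{X,Y})(\delta_X\otimes1)c_{X,Y}^{-1}.$$
By naturality of $c$ with respect to $\delta_X$, this is (4.1). ∎

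The second step uses that $\mathcal D$ is the center of a category $\mathcal C$ as in Theorem B.

**Lemma 4.2.** *The action and the coaction commute:*
$$\delta_Xa_X=(1\otimes a_X)(c_{H,H}\otimes1)(1\otimes\delta_X).\tag{4.2}$$

*Proof.* We first find $J\in\mathcal D$, with the same underlying object of $\mathcal C$ as $H$, such that $\delta_X$ is a morphism $X\to J\otimes X$ in $\mathcal D$ and
$$(a_J\otimes1)(1_H\otimes\delta_X)=\varepsilon\otimes\delta_X.\tag{4.3}$$

*Case 1: $\mathcal C$ is a finite tensor category.* Take $J=H$. Let $X^*$ be the dual of $X$ with evaluation $X\otimes X^*\to\mathbf 1$. Let $I\subset H$ be the image of the mate $X\otimes X^*\to H$ of $\delta_X$. Then $\delta_X$ factors through $I\otimes X$. By (4.1), $I$ is transparent, so it is a direct sum of copies of $\mathbf 1$. By (N) and (M), $a_H$ restricts to the trivial action on $I$. This gives (4.3).

*Case 2: $\mathcal C$ has a braiding $\tau$.* Write $H=(A,\sigma)$ and take $J=\iota A$. All equations below are read in $\mathcal C$.

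For $W\in\mathcal C$, apply (4.1) to $Y=(W,\tau_{-,W}^{-1})$. This gives
$$(\tau_{A,W}^{-1}\otimes1)(1\otimes\delta_X)=(\sigma_W^{-1}\otimes1)(1\otimes\delta_X).$$
Let $\rho$ be the half-braiding of $X$. The fact that $\delta_X\colon X\to H\otimes X$ is a morphism in $\mathcal D$ reads
$$(1\otimes\rho_W^{-1})(\sigma_W^{-1}\otimes1)(1\otimes\delta_X)=(\delta_X\otimes1)\rho_W^{-1}.$$
By the previous equation we may replace $\sigma_W$ by $\tau_{A,W}$ here. So $\delta_X\colon X\to J\otimes X$ is a morphism in $\mathcal D$.

Next we use the section to build a new object of the center. The composite of $\iota$ with the section is a strict monoidal functor $\mathcal C\to\mathcal Y$. Since $b$ is a braiding, the morphisms
$$\gamma_W=b_{H_{\rm ad},\iota W}=(a_{\iota W}\otimes1)(1\otimes\sigma_W)(\Delta\otimes1)$$
form a half-braiding on $A$. Apply (4.1) to $Y=(A,\gamma)$:
$$(\gamma_A\otimes1)(1\otimes\delta_X)=(\sigma_A^{-1}\otimes1)(1\otimes\delta_X).$$
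Compose with $1\otimes\varepsilon\otimes1$. Since $(1\otimes\varepsilon)\gamma_A=a_J$ and $(1\otimes\varepsilon)\sigma_A^{-1}=\varepsilon\otimes1$, we obtain (4.3).

*Conclusion in both cases.* Apply (N) to $\delta_X\colon X\to J\otimes X$. Then (M), naturality of $c$, and (4.3) give, in turn,
$$\begin{aligned}
\delta_Xa_X&=(a_J\otimes a_X)(1\otimes c_{H,J}\otimes1)(\Delta\otimes\delta_X)\\
&=(1\otimes a_X)(c_{H,J}\otimes1)(1\otimes a_J\otimes1)(c_{H,H}^{-1}\Delta\otimes\delta_X)\\
&=(1\otimes a_X)(c_{H,J}\otimes1)(1\otimes\delta_X).
\end{aligned}$$
Finally $c_{H,J}=c_{H,H}$ in $\mathcal C$, because $J$ and $H$ have the same underlying object. ∎

*Proof of (a)⇒(b).* Fix $X$, and grade $H\otimes X$ and $X\otimes H$ by the degree in $H$. Define
$$\begin{aligned}
R&=(m\otimes1)(1\otimes\delta_X),& R'&=(m\otimes1)(1\otimes c_{X,H})(\delta_X\otimes1),\\
L&=(1\otimes a_X)(\Delta\otimes1),& L'&=(a_X\otimes1)(1\otimes c_{H,X})(\Delta\otimes1).
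\end{aligned}$$
The right side of (2.1) is $R'L'$. By (4.2), the left side is $RL$.

The maps $R,R'$ have components of degree $\ge0$ only. Since $H_0=\mathbf 1$, their components of degree zero are $1$ and $c_{X,H}$. The maps $L,L'$ have components of degree $\le0$ only, and their components of degree zero are $1$ and $c_{H,X}$. The grading is finite, so all four maps are invertible, with inverses of the same triangular form.

Taking degree zero in $R'^{-1}R=L'L^{-1}$ gives $c_{X,H}^{-1}=c_{H,X}$. So $H$ is transparent. ∎

## 5. Proof of Theorem C

Here $\mathcal D=\mathcal Z(\mathcal C)$ is a finite tensor category in characteristic zero, and $H\not\cong\mathbf 1$ is biconnected. The category $\mathcal Y$ is abelian, and $U$ is exact and faithful. Put $H^+=\ker\varepsilon$.

Every nonzero comodule $M$ has nonzero coinvariants. Indeed, the coinvariants are the kernel of $(q\otimes1)\delta$. The $n$-fold iterate of this map is $(q^{\otimes n}\Delta^{(n)}\otimes1)\delta$, which vanishes for large $n$. Since $\otimes$ is exact, $(q\otimes1)\delta$ cannot be a monomorphism.

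**Lemma 5.1.** *A simple object $V\in\mathcal D$ that centralizes all simple objects is isomorphic to $\mathbf 1$.*

*Proof.* Since $V$ centralizes itself, the tensor subcategory $\mathcal E$ that it generates is a finite symmetric tensor category. By Deligne's theorem ([De], [EGNO, §9.11]), $\mathcal E\simeq\operatorname{Rep}(G\ltimes N,z)$. Here $G$ is a finite group, $N$ is a purely odd vector space with a $G$-action, and $z\in G$ is a central element with $z^2=1$ that acts as the parity.

The space $N$ generates a nilpotent ideal of $kG\ltimes\Lambda N$, so it acts by zero on $V$. It therefore acts by zero on all of $\mathcal E$. Thus $\mathcal E\simeq\operatorname{Rep}(G,z)$.

Let $O=\int^{W\in\mathcal E}W^\vee\otimes W$, with structure maps $i_W$. Its usual product and counit are
$$m_O(i_W\otimes i_{W'})=i_{W\otimes W'}(c_{W^\vee\otimes W,\,W'^\vee}\otimes1),\qquad\varepsilon_Oi_W=\mathrm{ev}_W.$$
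For simple $W$ the object $W^\vee\otimes W$ is even, so the braiding here is the flip. Matrix coefficients therefore identify $O$ with the algebra of functions on $G$, and $\varepsilon_O$ with evaluation at the identity. In particular $I=\ker\varepsilon_O$ satisfies $I^2=I$.

Every $X\in\mathcal D$ carries the standard monodromy action of the coend (Lyubashenko, Majid):
$$\rho_X(i_W\otimes1)=(\mathrm{ev}_W\otimes1)(1\otimes c_{X,W}c_{W,X}).$$
Associativity follows from naturality of $c$ and the identity
$$c_{X,W\otimes W'}c_{W\otimes W',X}=(1\otimes c_{X,W'})(c_{X,W}c_{W,X}\otimes1)(1\otimes c_{W',X}).$$
This action is natural in $X$. Moreover, $IX=0$ if and only if $X$ centralizes $\mathcal E$.

By hypothesis, $I$ kills every simple object of $\mathcal D$. So if $X$ has length $n$, then $IX=I^nX=0$. Thus $V$ is transparent, and $V\cong\mathbf 1$. ∎

**Lemma 5.2.** *Some simple object of $\mathcal D$ does not centralize $H$.*

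*Proof.* The comodule $H/u(\mathbf 1)\cong H^+$ is nonzero, so it has nonzero coinvariants. These form the primitive subobject of $H$. Choose a simple subobject $V$ of it.

If all simple objects centralize $H$, they centralize $V$, and so $V\cong\mathbf 1$ by Lemma 5.1. We obtain a nonzero primitive $x\colon\mathbf 1\to H$, and
$$\Delta x^n=\sum_i\binom ni x^i\otimes x^{n-i}.$$
In characteristic zero, this formula implies by induction that the powers of $x$ are linearly independent. This contradicts $\dim\operatorname{Hom}(\mathbf 1,H)<\infty$. ∎

The next lemma is the standard highest-weight argument; compare [HN], [PV].

**Lemma 5.3.** *There is a surjection $X\mapsto L(X)$ from the isomorphism classes of simple objects of $\mathcal D$ to those of $\mathcal Y$, together with epimorphisms $UL(X)\to X$. If $UL(X)\to X$ is an isomorphism, then $X$ centralizes $H$.*

*Proof.* Give a simple object $X$ the trivial coaction, and let $M=F_1X=H\otimes X$. The map $\pi=\varepsilon\otimes1\colon UM\to X$ has kernel $H^+M$.

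Let $M'\subset M$ be a subobject in $\mathcal Y$ not contained in $\ker\pi$. Then $M=M'+H^+M$. Iterating, and using that $H^+$ is nilpotent, gives $M'=M$. So all proper subobjects lie in $\ker\pi$. Hence $M$ has a unique simple quotient $L(X)$, and $\pi$ factors through it.

Any simple $L\in\mathcal Y$ has a simple object $X$ of $\mathcal D$ inside its coinvariants. By Lemma 3.1(3) there is a nonzero morphism $F_1X\to L$. So $L\cong L(X)$.

Suppose that $UL(X)\to X$ is an isomorphism. Then $X=M/H^+M$ is a quotient in $\mathcal Y$, with trivial action. Its coaction is also trivial, because $u\otimes1\colon X\to M$ is colinear for the trivial coaction and $\pi(u\otimes1)=1$. Now apply (Triv). ∎

*Proof of Theorem C.* By Lemma 5.2, choose a simple $X_0$ that does not centralize $H$. By Lemma 5.3, the epimorphism $UL(X_0)\to X_0$ is not an isomorphism.

(1) Suppose that $X_0\cong UL$. Then $L$ is simple, so $L\cong L(X)$ for some $X$. The epimorphism $X_0\cong UL(X)\to X$ is an isomorphism, so $X\cong X_0$. This is a contradiction.

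Suppose that $d_A$ were given by tensoring with an algebra $K$. The unit object of $\mathcal Y$ would give an algebra map $K\to\mathbf 1$. Every object of $\mathcal D$, including $X_0$, would then be a $K$-module, and so would lie in the image of $U$.

(2) Suppose that $\Phi\colon\mathcal D\to\mathcal Y$ is such a functor. On isomorphism classes of simple objects, $\Phi$ is injective and $L$ is surjective. Since $\mathcal D$ has finitely many such classes, both maps are bijections.

The map $X\mapsto\operatorname{FPdim}(U\Phi X)$ is a character of the Grothendieck ring of $\mathcal D$ that is positive on simple objects. So it equals $\operatorname{FPdim}$ [EGNO, Proposition 3.3.6]. Summing over simple $X$ gives
$$\sum_X\operatorname{FPdim}X=\sum_X\operatorname{FPdim}U\Phi X=\sum_X\operatorname{FPdim}UL(X)>\sum_X\operatorname{FPdim}X,$$
where the inequality is strict because of $X_0$. This is a contradiction.

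Finally, the trivial-module functor $\mathcal D\to{}_K\mathcal D$ is exact and monoidal, and it sends distinct simple objects to distinct simple objects. Composing it with a monoidal equivalence ${}_K\mathcal D\simeq\mathcal Y$ would give a functor $\Phi$ as above. ∎

**Corollary 5.4.** *Let $Q$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic zero, not necessarily semisimple. Let $R\neq k$ be a finite-dimensional connected graded Hopf algebra in ${}^Q_Q\mathcal{YD}$. Then there is no surjective Hopf algebra map $D(R\#Q)\to D(Q)$ between the Drinfeld doubles.*

*Proof.* Pulling back modules along such a map would contradict Theorem C(2) for $\mathcal C=\operatorname{Rep}Q$. ∎

## 6. Sharpness

**Example 6.1 (simple objects do not detect non-representability).** Let $\operatorname{char}k=p$, let $Q=k[x]/(x^p)$ with $x$ primitive, and let $\mathcal C=\operatorname{Rep}Q$. For a nontrivial module $V$, put $A=\operatorname{Sym}(V)/(v^p:v\in V)$, with $V$ primitive.

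The algebra $D(Q)=Q\otimes Q^*$ is local, so $\mathbf 1$ is the only simple object of $\mathcal Z(\mathcal C)$. It lies in the image of $U$, so no simple object gives an obstruction as it does in [BV2]. Nevertheless, $d_A$ is not representable, by Theorem B.

**Example 6.2 (the grading is needed in Theorem B).** Let $Q$ be a finite-dimensional cocommutative Hopf algebra, and let $\mathcal C=\operatorname{Rep}Q$. Let $A=Q$ with the adjoint action $\triangleright$; this is the simplest case of Majid's transmutation.

An object $X$ of $\mathcal Z(\mathcal C)$ has a $Q$-coaction $x\mapsto x_{[-1]}\otimes x_{[0]}$, and $c(x\otimes y)=x_{[-1]}y\otimes x_{[0]}$. Give $X$ the trivial $A$-action and the $A$-coaction
$$\delta_X(x)=S(x_{[-1]})\otimes x_{[0]}.$$
By cocommutativity, this is a natural coaction in $\mathcal Z(\mathcal C)$. Both (2.1) and (M) reduce to the identity $S(g_1)(g_2\triangleright h)=hS(g)$. So $d_A$ is representable.

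If $Q$ is not commutative, then $A$ is a nontrivial $Q$-module, so it is not transparent in $\mathcal Z(\mathcal C)$. For instance, in characteristic $p$, let $Q$ be generated by primitive $x,y,z$, with $[x,y]=z$ central and $x^p=y^p=z^p=0$. Then $A$ is biconnected. So "connected graded" cannot be weakened to "biconnected" in Theorem B, and Theorem C fails in positive characteristic.

**Example 6.3 (Theorem B fails for a general braided category in place of the center).** Let $\operatorname{char}k=2$. Let $Q$ be generated by primitive elements $x,y,z,h$ of square zero, with $[x,y]=z$ and with $z,h$ central. Give $\mathcal D=\operatorname{Rep}Q$ the braiding
$$c(\xi\otimes\xi')=\xi'\otimes\xi+z\xi'\otimes h\xi.$$
Let $V$ have basis $v_1,\dots,v_4$, with
$$yv_1=v_2,\qquad xv_3=v_4,\qquad hv_1=v_4,$$
and with all other actions of generators on basis vectors equal to zero. Since $z$ acts by zero on $V$, the algebra $H=\operatorname{Sym}(V)/(v^2:v\in V)$, with $V$ primitive, is a connected graded Hopf algebra in $\mathcal D$. Its double braiding with $X$ is $1+h\otimes z$, so $H$ is not transparent.

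Define a Hopf algebra map $e\colon H\to Q$ and an element $E\in H\otimes Q$ by
$$e(v_1)=x,\quad e(v_2)=z,\quad e(v_3)=e(v_4)=0,\qquad E=(1+v_4\otimes y)(1+v_3\otimes z).$$
For the adjoint action on $Q$, the map $e$ is equivariant and $E$ is invariant. Also $(\Delta\otimes1)E=E_{23}E_{13}$ and $(1\otimes\Delta)E=E_{12}E_{13}$. Hence
$$a_X(v\otimes\xi)=e(v)\xi,\qquad\delta_X(\xi)=E(1\otimes\xi)$$
define a natural action and a natural coaction in $\mathcal D$. They satisfy (M), because $e(hH)=0$ and $zH=0$.

By Lemma 3.1(1) and (2), it suffices to check (2.1) on the generators $v\in V$. There it reads
$$[1\otimes e(v),E]=E(hv\otimes z).$$
Both sides equal $v_4\otimes z$ for $v=v_1$, and both vanish for the other basis vectors. So $\mathcal Y\to\mathcal D$ has a monoidal section, although $H$ is not transparent.

## References

* [Be] Yu. Bespalov, *Crossed modules and quantum groups in braided categories*, Appl. Categ. Structures 5 (1997).
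* [BLV] A. Bruguières, S. Lack, A. Virelizier, *Hopf monads on monoidal categories*, Adv. Math. 227 (2011); arXiv:1003.1920.
* [BV1] A. Bruguières, A. Virelizier, *Hopf monads*, Adv. Math. 215 (2007); arXiv:math/0604180.
* [BV2] A. Bruguières, A. Virelizier, *The doubles of a braided Hopf algebra*, arXiv:1208.5693.
* [De] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002).
* [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.
* [ENO] P. Etingof, D. Nikshych, V. Ostrik, *An analogue of Radford's $S^4$ formula for finite tensor categories*, Int. Math. Res. Not. (2004).
* [Fe] B. Femić, *Transparency condition in the categories of Yetter–Drinfel'd modules over Hopf algebras in braided categories*, arXiv:1303.3070.
* [HN] R. Holmes, D. Nakano, *Brauer-type reciprocity for a class of graded associative algebras*, J. Algebra 144 (1991).
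* [LW] R. Laugwitz, C. Walton, *Braided commutative algebras over quantized enveloping algebras*, arXiv:1901.08980.
* [PV] B. Pogorelsky, C. Vay, *Verma and simple modules for quantum groups at non-abelian groups*, arXiv:1409.0438.
* [Sh] K. Shimizu, *Non-degeneracy conditions for braided finite tensor categories*, Adv. Math. 355 (2019).
* [SY] K. Shimizu, H. Yadav, *A Galois connection between subalgebras and tensor subcategories*, arXiv:2609.04073.
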